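\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{\rm PROPOSITION}[section]
\newtheorem{dfn}[prop]{\rm DEFINITION}
\newtheorem{lem}[prop]{\rm LEMMA}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}{\par\emph{Proof.}}{\hfill$\Box$\par\medskip}

\title{A SHORT PROOF OF THE FINITENESS THEOREM FOR SUBGROUPS OF
SP(4,$\ZZ$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Borisov's theorem that all but finitely many
subgroups of finite index in $\Sp(4,\ZZ)$ define Siegel modular
varieties of general type. The same proof works for $\Sp(2g,\ZZ)$ with
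any $g\geq 2$.
\end{abstract}

\section{Introduction}

Fix $g\geq 2$ and let $\HH$ be the Siegel upper half space of rank $g$,
that is, the set of symmetric complex $g\times g$ matrices $\tau$ with
$\operatorname{Im}\tau>0$. The group $\Gamma=\Sp(2g,\ZZ)$ of
automorphisms of the standard skew form $\langle\,,\rangle$ on
$\ZZ^{2g}$ acts on $\HH$ by fractional linear transformations, with
kernel $\{\pm1\}$. We write $\Gamma(n)$ for its principal congruence
subgroup of level $n$. Each subgroup $H\subseteq\Gamma$ of finite index
gives a normal quasiprojective variety $\HH/H$ of dimension
$d=g(g+1)/2$. It is said to be of general type if its smooth projective
models are.

We prove the following result (Proposition \ref{main}).

\medskip
{\bf Finiteness Theorem.} The variety $\HH/H$ is of general type for
all but finitely many subgroups $H$ of finite index in $\Sp(2g,\ZZ)$.
\medskip

In particular, only finitely many of these subgroups have a unirational
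quotient. The case $g=2$ is the theorem of Borisov \cite{Borisov}, who
was following Thompson's work on modular curves \cite{Thompson}. Sharper
results for particular families of threefolds are in
\cite{Grady,Hulek}. For $g\geq7$ there are no exceptions, because
$\HH/\Gamma$ is already of general type \cite{Mumford83}. We have not
found the cases $3\leq g\leq6$ in the literature. They cost nothing
extra, and the reader may take $g=2$ throughout.

Borisov's proof, the only earlier one known to us, works on the Igusa
compactification of a level that depends on $H$. It classifies the
stabilizers of points, studies the resulting quotient singularities,
and bounds the index of $H$ separately for five kinds of fixed loci.
This is done for prime power levels, and a further argument covers the
other levels.

We work instead on one model of $\HH/\Gamma$, chosen before $H$. A single
principal level of general type supplies a rational pluricanonical form
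on $\HH/\Gamma$. This form has only finitely many poles, even if the
divisors on all birational models are counted. A pole can survive on
$\HH/H$ only where its monodromy has a short cycle on $\Gamma/H$. So it
suffices to know that a given element $\gamma\neq\pm1$ fixes a small
proportion of $\Gamma/H$ for almost all $H$, and we deduce this from the
pigeonhole principle and the congruence subgroup property. We never need
to know which divisors or which elements occur. No stabilizer is
classified, no singularity is examined, and no intersection number is
evaluated. On the other hand, we do not recover the numerical bound on
the index that \cite{Borisov} obtains along the way for prime power
levels.

Several ideas are borrowed. Playing the amount of ramification against
the index, reducing to transvections by commutators, and counting
sections by order of vanishing are all in \cite{Borisov}. The statement
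on fixed points is known in a stronger, quantitative form
\cite{FL}, \cite[\S5]{Seven}, and is related to Bekka's character
rigidity \cite{Bekka}. Arguments by recurrence and commutators like ours
are common in that subject. We use none of these results. What we
believe to be new is the reduction to finitely many fixed elements,
Proposition \ref{criterion}.

Section 2 constructs the form and describes its poles. Section 3 is
group theory and does not depend on Section 2. The two are combined in
Section 4. The classical results that we quote are stated in Section 5.

\section{Polar divisors and their monodromy}

In this section we attach to $\HH/\Gamma$ a finite set of divisors and a
finite set of group elements, both independent of $H$.

Let $\KK$ be the function field of $\HH/\Gamma$. By a \emph{divisor of} a
finite extension $\LL\supseteq\KK$ we mean a prime divisor $F$ on some
normal projective model of $\LL$. Two of them are identified if they
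define the same valuation $\ord_F$. Fix a smooth projective model $X_0$
of $\KK$ and a hyperplane section $A$ of $X_0$. We keep the same letter
for the pullbacks of $A$, and likewise for pullbacks of forms.

Fix also $n\geq3$ such that $\HH/\Gamma(n)$ is of general type, see
\ref{level}. Its function field $\KK_n$ is a Galois extension of $\KK$.

\begin{prop}\label{form}
For some $m>0$ there is a rational $m$-canonical form $\omega\neq0$ on
$X_0$ such that $\ord_F\omega\geq\ord_FA$ for every divisor $F$ of
$\KK_n$.
\end{prop}

\begin{pf}
Let $Z$ be a smooth projective model of $\KK_n$ with a morphism to
$X_0$. Since $K_Z$ is big, Kodaira's lemma \ref{sections}(1) gives a
nonzero pluricanonical form on $Z$ whose divisor is at least $A$. Its
Galois conjugates are regular on $Z$, because regularity of
pluricanonical forms is a birational property. The product $\omega$ of
all the conjugates is invariant, so it comes from a rational form on
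$X_0$. The quotient of $\omega$ by a local equation of $A$ is a regular
form on an open set of $Z$, and it stays regular on every smooth model
above that set.
\end{pf}

\begin{dfn}
For a divisor $F$ of a finite extension of $\KK$ put
$$a(F)=1+(\ord_F\omega-\ord_FA)/m .$$
We call $F$ \emph{polar} if $a(F)<1$.
\end{dfn}

Thus $\KK_n$ has no polar divisors. If $F$ lies over the divisor $E$ of
$\KK$ with ramification index $e_F$, then the Hurwitz formula
\ref{hurwitz} gives
\begin{equation}\label{scale}
a(F)=e_F\,a(E).
\end{equation}

\begin{prop}\label{finite}
All the numbers $a(F)$ are positive. The field $\KK$ has only finitely
many polar divisors $D_1,\dots,D_s$, and every polar divisor of a finite
extension lies over one of them.
\end{prop}

\begin{pf}
Each divisor $E$ of $\KK$ lies under a divisor of $\KK_n$, so
(\ref{scale}) gives $a(E)>0$. Using (\ref{scale}) again, we get
$a(F)\geq a(E)>0$ for every $F$ over $E$ in any finite extension. The
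number $a(E)-1$ is the discrepancy of $E$ for the pair
$(X_0,(A-\dv\omega)/m)$. All these discrepancies exceed $-1$, so only
finitely many are negative by \ref{klt}.
\end{pf}

By resolution of singularities, we can fix a smooth projective model
$X\to X_0$ of $\KK$ and a simple normal crossing divisor $D\subset X$
such that

(1) $D_1,\dots,D_s$ are among the components of $D$,

(2) $X-D$ is an open subset of $\HH/\Gamma$ over which
$\Gamma/\{\pm1\}$ acts freely.

\noindent
The monodromy of a small loop around $D_i$ is an element of
$\Gamma/\{\pm1\}$, defined up to conjugacy. Choose a representative
$\gamma_i$, and consider the finite set
$$S=\{\gamma_i^e:\ 1\leq i\leq s,\ 1\leq e<1/a(D_i)\}.$$

Now let $H\ni-1$ be a subgroup of finite index, and let $\mu:Y\to X$ be
the normalization of $X$ in the function field of $\HH/H$. Over $X-D$ it
is the unramified covering with fiber $\Gamma/H$. Over a general point
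of $D_i$, the branches of $\mu^{-1}(D_i)$ correspond to the cycles of
$\gamma_i$ on $\Gamma/H$. The ramification index of a branch is the
length of its cycle.

\begin{prop}\label{nontrivial}
The set $S$ does not contain the identity.
\end{prop}

\begin{pf}
Suppose that $\gamma_i^e=1$ with $e\geq1$, and take $H=\pm\Gamma(n)$. A
divisor $F$ of $\KK_n$ over $D_i$ then has $e_F\leq e$. Hence
$e\,a(D_i)\geq a(F)\geq1$.
\end{pf}

\begin{dfn}
Let $B_i=\sum e_FF$, where $F$ runs over the polar components of
$\mu^{-1}(D_i)$. Let $\fix_H(\gamma)$ be the number of fixed points of
$\gamma$ on $\Gamma/H$, divided by $|\Gamma:H|$.
\end{dfn}

\begin{prop}\label{polar}
{\rm (1)} The divisor $B_i$ coincides with $\mu^*D_i$ in a neighborhood
of the support of $B_i$. In particular, it is Cartier.

{\rm (2)} We have $\mu_*B_i=b_iD_i$ with
$b_i\leq|\Gamma:H|\sum_{\gamma\in S}\fix_H(\gamma)$.
\end{prop}

\begin{pf}
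(1) Take $y\in\mu^{-1}(D_i)$ and a polydisc $W$ centered at $\mu(y)$ in
which $D$ is a union of coordinate hyperplanes. Let $W'$ be the
connected component of $\mu^{-1}(W)$ through $y$. Since $Y$ is normal,
$W'-\mu^{-1}(D)$ is connected. So the abelian group $\pi_1(W-D)$
permutes its sheets transitively, and therefore all cycles of the loop
around $D_i$ on these sheets have the same length. Hence all components
of $\mu^{-1}(D_i)$ through $y$ have the same ramification index. By
(\ref{scale}), either all of them are polar or none is.

(2) The number $b_i$ counts the points of $\Gamma/H$ that lie in cycles
of $\gamma_i$ of length $e<1/a(D_i)$. Such a point is fixed by
$\gamma_i^e\in S$.
\end{pf}

\section{Fixed points on the cosets of subgroups of $\Sp(2g,\ZZ)$}

We show here that $\fix_H(\gamma)$ tends to zero for each
$\gamma\neq\pm1$ as $H$ runs over the subgroups of finite index. We begin
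with subgroups that contain enough transvections.

For $v\in\ZZ^{2g}$ put $N_vx=\langle x,v\rangle v$ and
$T_v=1+N_v\in\Gamma$. Then $T_v^k=1+kN_v$ and
$\gamma T_v\gamma^{-1}=T_{\gamma v}$. Let $\mathfrak g$ be the lattice of
integer matrices $N$ for which the form $\langle Nx,y\rangle$ is
symmetric. It is identified in this way with the lattice of all integral
symmetric bilinear forms. Its rank is $r=g(2g+1)$, and the $N_v$ span
$\mathfrak g\otimes\QQ$.

The next statement is an elementary case of strong approximation,
compare \cite{MVW}. The proof is the usual lifting argument.

\begin{prop}\label{transv}
Let $k\geq1$, and let $v_1,\dots,v_r\in\ZZ^{2g}$ be pairwise
nonorthogonal vectors with linearly independent $N_{v_i}$. Then the
group $\Lambda$ generated by $T_{v_1}^k,\dots,T_{v_r}^k$ lies in only
finitely many subgroups of finite index in $\Gamma$.
\end{prop}

\begin{pf}
We claim that for each prime $p$ there is $t_p\geq0$, equal to zero for
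almost all $p$, such that
\begin{equation}\label{lift}
\Gamma(p^t)\subseteq\Lambda\cdot\Gamma(p^{t+1})
\quad\mbox{for all }t\geq t_p .
\end{equation}

Let $p^b$ be the exact power of $p$ in the index of
$\sum\ZZ kN_{v_i}$ in $\mathfrak g$. Let $t>2b$ and
$1+p^tN\in\Gamma(p^t)$. The form $\langle Nx,y\rangle$ is symmetric
modulo $p$, so $N$ is congruent modulo $p$ to an element of
$\mathfrak g$. Hence $p^bN\equiv\sum c_ikN_{v_i}\pmod{p^{b+1}}$ for some
integers $c_i$. Since $2(t-b)\geq t+1$, we get
$$\prod_i(T_{v_i}^k)^{c_ip^{t-b}}\equiv1+p^tN\pmod{p^{t+1}}.$$
This proves the inclusion in (\ref{lift}) for $t>2b$.

As $b=0$ for almost all $p$, it remains to treat $t=0$ for large $p$.
The $v_i$ span $\QQ^{2g}$, because the $N_{v_i}$ span
$\mathfrak g\otimes\QQ$. Say $v_1,\dots,v_{2g}$ is a basis. For large $p$
it is still a pairwise nonorthogonal basis modulo $p$, and $p\nmid k$.
Take $x\neq0$ in $(\ZZ/p\ZZ)^{2g}$ and reorder the basis so that
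$\langle x,v_1\rangle\neq0$. Powers of $T_{v_1}^k$ add any multiple of
$v_1$ to $x$, and $p-1$ of the results are not orthogonal to $v_2$. To
these we can add any multiple of $v_2$, and so on. The $\Lambda$-orbit
of $x$ thus has at least $(p-1)^{2g}$ elements, which is more than
$p^{2g}/2$ for large $p$. So the nonzero vectors form a single orbit.
The image of $\Lambda$ in $\Sp(2g,\ZZ/p\ZZ)$ then contains all
transvections, and these generate the whole group. The claim follows.

Now let $H\supseteq\Lambda$ have finite index. By \ref{csp} it contains
some $\Gamma(l)$. Write $l=\prod p^{u_p}$, so that
$\Gamma/\Gamma(l)=\prod\Gamma/\Gamma(p^{u_p})$. Each component of
$T_{v_i}^k$ in this product is a power of $T_{v_i}^k$, by the Chinese
remainder theorem. So the image of $\Lambda$ is the product of its
projections. By (\ref{lift}), the projection at $p$ contains the image
of $\Gamma(p^{t_p})$. Therefore $H$ contains
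$\Gamma(\prod_pp^{t_p})$, a subgroup of finite index that does not
depend on $H$.
\end{pf}

\begin{dfn}
A finite subset of $\Gamma$ is \emph{frequent} if there are
$\epsilon>0$ and infinitely many subgroups $H$ of finite index for which
it has at least $\epsilon|\Gamma:H|$ common fixed points on $\Gamma/H$.
An element $\gamma$ is frequent if $\{\gamma\}$ is.
\end{dfn}

A conjugate of a frequent set is frequent, and so is every element of
the group that the set generates.

\begin{lem}\label{pigeon}
Let $\gamma$ be frequent.

{\rm (1)} For any infinite sequence $\beta_1,\beta_2,\dots$ of conjugates
of $\gamma$ and any $q\geq1$, there are $i_1<\dots<i_q$ such that
$\{\beta_{i_1},\dots,\beta_{i_q}\}$ is frequent.

{\rm (2)} For any $u\in\Gamma$ there is $k\geq1$ such that
$[\gamma,u^k]=\gamma u^k\gamma^{-1}u^{-k}$ is frequent.
\end{lem}

\begin{pf}
(1) Take $\epsilon$ as in the definition and an integer
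$l\geq q/\epsilon$. For infinitely many $H$, a point of $\Gamma/H$ is
fixed on average by at least $q$ of the terms $\beta_1,\dots,\beta_l$.
The points fixed by at least $q$ terms then make up a proportion at
least $1/l$, since otherwise the average would be less than $(q-1)+1$.
So some choice of $q$ terms fixes a proportion at least
$l^{-1}\binom lq^{-1}$. One choice occurs for infinitely many $H$.

(2) Apply (1) with $\beta_i=u^i\gamma u^{-i}$ and $q=2$. After
conjugation, we find that $\{\gamma,u^k\gamma u^{-k}\}$ is frequent for
some $k\geq1$.
\end{pf}

\begin{prop}\label{fixed}
No element other than $\pm1$ is frequent. In other words, if
$\gamma\neq\pm1$ and $\epsilon>0$, then $\fix_H(\gamma)<\epsilon$ for all
but finitely many subgroups $H$ of finite index.
\end{prop}

\begin{pf}
Suppose that $\gamma\neq\pm1$ is frequent.

\emph{Step 1. Some frequent element $\beta\neq1$ fixes a primitive
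vector $w$.} Choose $v\neq0$ that is not an eigenvector of $\gamma$. By
\ref{pigeon}(2), the element
$\beta=[\gamma,T_v^k]=T_{\gamma v}^kT_v^{-k}\neq1$ is frequent for some
$k\geq1$. Since $g\geq2$, there is a primitive $w$ orthogonal to $v$ and
$\gamma v$, and $\beta w=w$.

\emph{Step 2. Some $T_w^k$ with $k\geq1$ is frequent.} Let
$P\subset\Gamma$ be the stabilizer of $w$. Let $Q$ and $R$ be the kernels
of its actions on $w^\perp/\ZZ w$ and on $w^\perp$. The group $R$ consists
of the powers of $T_w$. The group $Q$ acts on $w^\perp$ by maps
$x\mapsto x+\lambda(x)w$ with $\lambda(w)=0$. Such maps commute, so
$[Q,Q]\subseteq R$. For $y\in w^\perp$ consider the element
$$u_y=T_{y+w}T_y^{-1}T_w^{-1}:\quad
x\mapsto x+\langle x,y\rangle w+\langle x,w\rangle y$$
of $Q$. The formula shows that $u_y$ determines $y$, that
$u_y^k=u_{ky}$, and that $\beta u_y\beta^{-1}=u_{\beta y}$ for
$\beta\in P$.

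If $\beta\in P-R$ is frequent, choose $y\in w^\perp$ with $\beta y\neq y$.
By \ref{pigeon}(2), some
$$[\beta,u_y^k]=u_{k\beta y}\,u_{ky}^{-1}\neq1$$
is frequent. This element lies in $Q$, and it lies in $R$ if
$\beta\in Q$. Starting from Step 1 and doing this at most twice, we reach
a nontrivial frequent element of $R$. Its inverse is frequent too.

\emph{Step 3.} Choose pairwise nonorthogonal primitive vectors
$v_1,v_2,\dots$ such that any $r$ of the $N_{v_i}$ are linearly
independent. This can be done one vector at a time: each new vector has
to avoid finitely many hyperplanes and quadric cones, and some integer
vector with first coordinate $1$ does so. The group $\Gamma$ is
transitive on primitive vectors, so every $T_{v_i}^k$ is conjugate to
$T_w^k$. By \ref{pigeon}(1), some $r$ of them form a frequent set. For
infinitely many $H$ this set fixes a point of $\Gamma/H$, and so lies in
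a conjugate of $H$. A subgroup of finite index has only finitely many
conjugates, so this contradicts Proposition \ref{transv}.
\end{pf}

\section{Finiteness Theorem}

We return to the notation of Section 2. It remains to cancel the poles
of powers of $\omega$ on $Y$, which is possible when the $b_i$ are small
compared with the index.

\begin{prop}\label{criterion}
There is $\epsilon>0$ such that $\HH/H$ is of general type for every
subgroup $H\ni-1$ of finite index with
$\sum_{\gamma\in S}\fix_H(\gamma)<\epsilon$.
\end{prop}

\begin{pf}
Put $B=\sum B_i$. For $k\geq1$ let $V_k=H^0(Y,kA-kmB)$, viewed as a space
of rational functions on $Y$. We first check that $\varphi\omega^k$ is
regular on a resolution of $Y$ for every nonzero $\varphi\in V_k$. The
divisor $\dv\varphi+kA-kmB$ is effective, and it is Cartier by
\ref{polar}(1), so its pullback to the resolution is effective. For
every prime divisor $F$ on the resolution this gives
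$$\ord_F(\varphi\omega^k)\geq km\,\bigl(a(F)-1+\ord_FB\bigr).$$
If $F$ is not polar, the right side is nonnegative. If $F$ is polar,
then by \ref{finite} it lies over some $D_i$, so it is the strict
transform of a component of $B_i$. In this case $\ord_FB\geq1$ and
$a(F)>0$, and the right side is positive. It therefore suffices to show
that $\dim V_k$ grows like $k^d$.

The $B_i$ have no common components, so $V_k$ is the intersection of the
subspaces $H^0(Y,kA-kmB_i)$ of $H^0(Y,kA)$. By \ref{polar}(1), the
restriction of $\mathcal O_Y(kA-jB_i)$ to the scheme $B_i$ is that of
$\mu^*\mathcal O_X(kA-jD_i)$. Subtracting $B_i$ one copy at a time, we get
$$\dim V_k\geq h^0(Y,kA)-\sum_{i=1}^s\sum_{j=0}^{km-1}
h^0\bigl(B_i,\mu^*(kA-jD_i)\bigr).$$

Fix a very ample divisor $C$ on $X$ such that every $C+D_i$ is very
ample. The divisor $M=A+mC$ is ample and does not depend on $H$. For
$0\leq j<km$ the divisor
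$$kM-(kA-jD_i)=(km-j)C+j(C+D_i)$$
has a section that does not vanish identically on $D_i$. Its pullback is
not a zero divisor on $B_i$, because every component of $B_i$ maps onto
$D_i$ and a Cartier divisor on a normal variety has no embedded points.
Hence each term of the inner sum is at most $h^0(B_i,k\mu^*M)$. Now
\ref{sections}(2) and the projection formula give
$$\dim V_k\geq\frac{k^d}{d!}\Bigl(|\Gamma:H|\,A^d
-dm\sum_{i=1}^sb_i\,M^{d-1}D_i\Bigr)+O(k^{d-1}),$$
with intersection numbers taken on $X$.

Since $A^d>0$, we can choose $\epsilon>0$, independent of $H$, with
$\epsilon\,dm\sum_iM^{d-1}D_i<A^d$. If $H$ satisfies the hypothesis, then
$b_i<\epsilon|\Gamma:H|$ by \ref{polar}(2), and the coefficient of $k^d$
is positive.
\end{pf}

\begin{prop}\label{main}
{\bf Finiteness Theorem.} Let $g\geq2$. The variety $\HH/H$ is of general
type for all but finitely many subgroups $H$ of finite index in
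$\Sp(2g,\ZZ)$.
\end{prop}

\begin{pf}
The set $S$ is finite, and by \ref{nontrivial} its elements are
represented by matrices other than $\pm1$. By \ref{fixed}, all but
finitely many $H\ni-1$ satisfy the hypothesis of \ref{criterion}. An
arbitrary $H$ gives the same quotient as $\pm H$ and has index at most
two in it. So the exceptional subgroups have bounded index. As $\Gamma$
is finitely generated, there are finitely many of them.
\end{pf}

\section{Standard facts on congruence subgroups, divisors and sections}

Here are the statements quoted above. All varieties are over the complex
numbers.

\begin{prop}\label{csp}
{\rm (see \cite{Mennicke,BMS})} For $g\geq2$, every subgroup of finite
index in $\Sp(2g,\ZZ)$ contains $\Gamma(l)$ for some $l\geq1$.
\end{prop}

\begin{prop}\label{level}
{\rm (see \cite{Yamazaki} for $g=2$, and \cite[Chapter IV]{AMRT},
\cite{Mumford77})} The variety $\HH/\Gamma(n)$ is of general type for
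large $n$. For $g=2$ one can take $n=4$.
\end{prop}

\begin{pf}
We recall the classical argument. On a smooth projective toroidal
compactification of level $n\geq3$ one has $K=(g+1)L-D_\infty$, where $L$
is the big line bundle of modular forms of weight one and $D_\infty$ is
the boundary. Fix a nonzero cusp form for $\Gamma$, of weight $h$. Its
Fourier expansion shows that it vanishes to order at least $n$ along
$D_\infty$. So $K-(g+1-h/n)L$ is $\QQ$-linearly equivalent to an
effective divisor, and $K$ is big once $n>h/(g+1)$. For $g=2$ use Igusa's
cusp form of weight $10$.
\end{pf}

\begin{prop}\label{hurwitz}
{\rm (see \cite[Lemma 2.45 and the proof of Proposition 5.20]{KM})} Let
$\LL\supseteq\KK$ be a finite extension of function fields. For every
divisor $F$ of $\LL$ one has $\ord_F|_\KK=e_F\ord_E$ for a unique divisor
$E$ of $\KK$ and an integer $e_F\geq1$. For any divisor $E$ on a normal
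model of $\KK$, the divisors over $E$ are the components of its preimage
in the normalization of that model in $\LL$. Every rational
$m$-canonical form $\omega\neq0$ of $\KK$ satisfies
$$m+\ord_F\omega=e_F\,(m+\ord_E\omega).$$
\end{prop}

Let $\Delta$ be a $\QQ$-divisor, not necessarily effective, on a smooth
projective variety $X_0$. The \emph{discrepancy} of a prime divisor $E$
on a smooth model $\pi:X'\to X_0$ is its coefficient in
$K_{X'/X_0}-\pi^*\Delta$. It depends only on the valuation $\ord_E$.

\begin{prop}\label{klt}
{\rm (see \cite[Proposition 2.36]{KM})} If all divisors of the function
field of $X_0$ have discrepancy greater than $-1$, then only finitely
many of them have negative discrepancy.
\end{prop}

The statement for effective $\Delta$ implies the general one. Indeed, on
a log resolution one may discard the components with negative
coefficients. This preserves the hypothesis and can only lower the
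discrepancies.

\begin{prop}\label{sections}
{\rm (see \cite[Sections 1.1, 1.2, 1.4 and 2.2]{Laz})}

{\rm (1)} If $L$ is a big and $A$ an effective Cartier divisor on a
projective variety, then $lL-A$ has a nonzero section for some $l>0$.

{\rm (2)} Let $L$ be a nef line bundle on a projective variety $Z$, or an
ample line bundle on a projective scheme $Z$, and let $q=\dim Z$. Then
$h^0(Z,kL)=(L^q\cdot Z)\,k^q/q!+O(k^{q-1})$.
\end{prop}

\end{document}
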